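\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Rationally connected Calabi--Yau 3-folds]{A short proof of birational boundedness for rationally connected Calabi--Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Di Cerbo, Han, Jiang, and Svaldi showed that rationally connected $3$-folds of $\epsilon$-CY type are birationally bounded. We give a short proof in which the only boundedness theorem quoted is Kawamata's, for terminal Fano $3$-folds of Picard number one. The proof also shows that these $3$-folds are birational to hypersurfaces of degree $O(\epsilon^{-10})$.
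\end{abstract}

\keywords{Calabi--Yau 3-folds, birational boundedness, Mori fibrations}
\subjclass[2020]{14J30, 14M22, 14E30}
\maketitle

\section{Introduction}

The ground field is algebraically closed, uncountable, and of characteristic zero.

Call a normal projective variety $X$ \emph{Calabi--Yau} if $K_X\equiv 0$, and \emph{of $\epsilon$-CY type} if it carries an effective $\bR$-divisor $B$ with $(X,B)$ $\epsilon$-klt and $K_X+B\equiv 0$. Such varieties are unbounded in general, as K3 surfaces show. The rationally connected ones are expected to be bounded once the dimension and $\epsilon>0$ are fixed \cite[Conjecture 1.3]{CDHJS}. For surfaces this is a theorem of Alexeev \cite{Ale}. For $3$-folds, Chen, Di Cerbo, Han, Jiang, and Svaldi proved the birational version \cite[Theorems 1.4 and 1.5]{CDHJS}. The purpose of this note is to give a simpler proof of their two theorems.

\begin{thm}\label{main}
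Rationally connected klt Calabi--Yau $3$-folds are birationally bounded.
\end{thm}

This is deduced from the second theorem, which we obtain with an additional degree estimate.

\begin{thm}\label{main2}
For every $0<\epsilon<1$, rationally connected $3$-folds of $\epsilon$-CY type are birationally bounded. More precisely, each of them is birational to a hypersurface in $\bP^4$ of degree at most $C\epsilon^{-10}$, where $C$ is an absolute constant.
\end{thm}

The original proof passes to a Mori fibration $X\to Z$. When $-K_X$ is big, it quotes the birational Borisov--Alexeev--Borisov (BAB) theorem in dimension three \cite{Jia18, Bir21}. Otherwise it bounds $Z$, using Birkar's theorem on the singularities of the base \cite{Bir16} and Alexeev's theorem. It then constructs an ample divisor on $X$, using Jiang's threshold theorem \cite[Theorem 5.1]{Jia18} and Fujino's cone theorem for non-lc pairs. Boundedness up to isomorphism in codimension one has since been proved, in dimension three in \cite[Theorem 1.6]{BDCS} and in all dimensions in \cite[Theorem 1.6]{Bir23}. These stronger results, like the boundedness of Fano type fibrations \cite{Bir24}, rest on the BAB theorem and the theory of complements.

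We use none of these results. Besides the minimal model program and textbook material, the proof of Theorem \ref{main2} quotes only the four classical theorems of Section \ref{sec tools}. Theorem \ref{main} needs in addition the Global ACC, as it does in \cite{CDHJS}. We do not treat the statements of \cite{CDHJS} on boundedness modulo flops.

Three things make the argument short.
\begin{enumerate}
\item We never construct an ample divisor on $X$. A descending induction produces a birational linear system directly, and it needs a threshold bound only on the general fiber. For a conic bundle this bound is trivial. The same vanishing lemma bounds the volume, whether or not $-K_X$ is big.
\item The two thresholds on surfaces that we need both come from one inequality about a single blow-up.
\item We do not bound $Z$. A birational system of Weil divisors of bounded degree on $Z$ is enough, and one can be read off from a Du Val model.
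\end{enumerate}

Several ideas are borrowed. The reduction to Mori fibrations, the shape $-3K_X+nG$ of the linear system, and the use of non-klt centers along fibers to bound volumes come from \cite{Jia21, Jia18, CDHJS}. The descending induction is the argument of Popa and Schnell \cite{PS}, used over the generic point of the base as in \cite{DM}. Lemma \ref{lem last} is a variant of \cite[Lemma 4.1]{McK}.

The set-up and the self-intersection estimate in Lemma \ref{lem dP} follow \cite{Jia21} and Jiang--Zou \cite[Theorem 3.1]{JZ}, who obtain a closely related threshold of the same order $\epsilon^3$. What we add there is \eqref{eq key}, which replaces their counting of blow-ups and their study of dual graphs. The statements of Lemmas \ref{lem ruled} and \ref{lem sing} are known \cite{Bir16, HJL, Che}, with the optimal constant in \cite{Che}. The reduction of the second to the first is that of \cite{HJL}. Another proof of the first by blow-ups, based on an argument of Jiao, is in \cite[Proposition 3.1]{BDY}. Finally, a Du Val model of the base is used in \cite[Proposition 4.1]{JZ} by way of a theorem of Mori and Prokhorov, which we do not need. For polynomial birationality bounds on log Calabi--Yau surfaces, see also \cite{Bie}.

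\section{Preliminaries}

Our references are \cite{KM} for the minimal model program and \cite[Chapter 9]{Laz} for multiplier ideals $\JJ(\Delta)$, which we use only on smooth varieties.

\subsection{Pairs and singularities}
A \emph{sub-pair} $(X,B)$ is a pair in which $B$ may have negative coefficients. For a prime divisor $E$ on or over $X$, we write $a(E,X,B)$ for its log discrepancy and $\mult_ED$ for its coefficient in the pull-back of $D$. The sub-pair is \emph{$\eta$-lc} (resp. \emph{$\eta$-klt}) if $a(E,X,B)\geq\eta$ (resp. $>\eta$) for all $E$. For $0\leq\eta<1$, either condition can be checked on a single log resolution.

\subsection{Volume and boundedness}\label{sec bdd}
A set of varieties is \emph{birationally bounded} if its members are birational to fibers of one projective morphism of schemes of finite type. For an integral divisor $L$ on a normal projective $3$-fold $X$, put
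\[
\Vol(X,L)=\limsup_{l\to\infty}\frac{h^0(X,lL)}{l^3/6}.
\]
If $|L|$ defines a birational map, then the image has degree at most $\Vol(X,L)$. By general projection, $X$ is then birational to a hypersurface in $\bP^4$ of degree at most $\Vol(X,L)$.

\subsection{Four classical theorems}\label{sec tools}

\begin{thm}[Kawamata \cite{Kaw92}]\label{thm Kaw}
The $\bQ$-factorial terminal Fano $3$-folds of Picard number one form a bounded family.
\end{thm}

\begin{thm}[{Koll\'ar vanishing \cite[Corollary 10.15]{Kol}}]\label{thm Kol}
Let $g\colon W\to Y$ be a surjective morphism of projective varieties with $W$ smooth. Let $M$ be a $\bQ$-divisor on $W$ whose fractional part has simple normal crossing (snc) support. If $M\sim_\bQ g^*A$ for an ample $\bQ$-divisor $A$, then $H^i(Y,g_*\OO_W(K_W+\lceil M\rceil))=0$ for $i>0$.
\end{thm}

\begin{thm}[{Reider \cite[Theorem 1]{Rei}}]\label{thm Rei}
If $A$ is a nef and big integral divisor on a smooth projective surface $S$, then $|K_S+4A|$ defines a birational map.
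\end{thm}

Indeed, by Reider's criterion two points that are not separated lie on an effective divisor $D$ with $4A\cdot D\leq 2$. Then $A\cdot D=0$, and only finitely many curves have degree zero on $A$.

For the last theorem, let $(X,B)$ be a projective klt pair with $K_X+B\sim_\bQ0$, and let $X\to Z$ be a contraction. Let $P$ be a prime divisor on a resolution $Z'$ of $Z$. Choose a resolution $\mu\colon W\to X$ such that $g\colon W\to Z'$ is a morphism and the union of the supports of $g^*P$ and $B_W=\mu^*(K_X+B)-K_W$ is snc. Put
\[
t_P=\min_D\frac{a(D,X,B)}{\mult_Dg^*P},\qquad B_{Z'}=\sum_P(1-t_P)P,
\]
where $D$ runs over the components of $g^*P$ that dominate $P$. The push-forward $B_Z$ of $B_{Z'}$ to $Z$ is independent of $Z'$, and it is effective because $B$ is.

\begin{thm}[{Canonical bundle formula \cite{Kaw98}, \cite[Theorem 0.2]{Amb}}]\label{thm cbf}
On every sufficiently high resolution $Z'$, the $\bQ$-divisor $-(K_{Z'}+B_{Z'})$ is nef.
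\end{thm}

\section{Birational boundedness of rationally connected $3$-folds of $\epsilon$-CY type}

Decreasing $\epsilon$ by a factor of at most two, we assume from now on that $1/\epsilon$ is an integer greater than one.

\subsection{Sketch of the proof}
The first step is the usual reduction.

\begin{prop}[{cf. \cite[Proposition 3.1]{CDHJS}}]\label{prop MFS}
A rationally connected $3$-fold of $\epsilon$-CY type is birational to a projective $\bQ$-factorial terminal $3$-fold $X$ that has a Mori fibration $f\colon X\to Z$ and an effective $\bQ$-divisor $B\sim_\bQ-K_X$ with $(X,B)$ $\epsilon$-klt.
\end{prop}

Theorem \ref{thm Kaw} covers the case where $Z$ is a point. In the other cases we prove the following.

\begin{thm}\label{thm fib}
Let $f\colon X\to Z$ be as in Proposition \ref{prop MFS}, with $\dim Z>0$. Then there is an integral divisor $L$ on $X$ such that
\begin{enumerate}
\item $|L|$ defines a birational map, and
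\item $\Vol(X,L)\leq10^{20}\epsilon^{-10}$.
\end{enumerate}
\end{thm}

Sections \ref{sec surf} and \ref{sec base} supply a number $\lambda>0$ such that $(X,(1+\lambda)B)$ is klt near the general fiber, and a birational system $|H|$ of bounded degree on $Z$. Let $G$ be the pull-back of $H$. The main point is that if $|-3K_X+kG|$ cuts out the complete system on a general fiber and $k>9/\lambda$, then so does $|-3K_X+(k-1)G|$. This gives (1). For (2), we bound the order to which a section can vanish along one fiber, and count sections. Both steps treat del Pezzo fibrations and conic bundles together.

\subsection{Proof of Proposition \ref{prop MFS}}
\begin{proof}
Start with an $\epsilon$-klt pair with $K+B\equiv0$, and take a $\bQ$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. The crepant boundary is effective. The new variety is terminal and uniruled, so its $K$-MMP ends with a Mori fibration $X\to Z$. Every step is crepant for $K+B\equiv0$, so the resulting pair $(X,B)$ is $\epsilon$-klt with $K_X+B\equiv0$.

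Among divisors with the same support as $B$, the first condition is open and the second is given by rational linear equations. So we may take $B$ rational. Since $X$ is rationally connected with rational singularities, $H^1(X,\OO_X)=0$, and therefore $K_X+B\sim_\bQ0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm fib}}

\subsubsection{Two thresholds on surfaces}\label{sec surf}
Put $\eta=\epsilon/2$ and $\delta=\epsilon^2/8$.

\begin{lem}\label{lem last}
Let $(S,\Gamma+D)$ be an $\eta$-lc sub-pair on a smooth surface, where $\Gamma$ has snc support and $D\geq0$. Let $E$ be an exceptional divisor over $S$ with $a(E,S,\Gamma+D)=\eta$. Let $\pi\colon Y\to S$ be obtained by blowing up the center of $E$ repeatedly until $E$ appears. Then $\pi_*^{-1}D\cdot E\geq\eta$.
\end{lem}

\begin{proof}
Let $p\in Y'$ be the last point blown up. Write the crepant boundary on $Y'$ as $\Gamma'+D'$, where $D'$ is the strict transform of $D$. Then $\Gamma'$ has snc support and coefficients at most $1-\eta$. Hence
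\[
\eta=2-\mult_p\Gamma'-\mult_pD'\geq2\eta-\mult_pD',
\]
and $\mult_pD'=\pi_*^{-1}D\cdot E$.
\end{proof}

\begin{lem}\label{lem ruled}
Let $S$ be a $\bP^1$-bundle over a smooth projective curve, and let $F$ be a fiber. Let $(S,B)$ be an $\epsilon$-lc sub-pair such that $B\cdot F=2$ and the horizontal part $D$ of $B$ is effective. Then $(S,B+\delta F)$ is lc.
\end{lem}

\begin{proof}
Let $s$ be maximal such that $(S,B+sF)$ is $\eta$-lc, and choose $E$ with $a(E,S,B+sF)=\eta$. Since $a(E,S,B)\geq2\eta$, we have $s\mult_EF\geq\eta$. If $E$ lies on $S$, then $E=F$ and $s\geq\eta\geq\delta$. Otherwise Lemma \ref{lem last} applies with $\Gamma=B-D+sF$, which is supported on fibers. It gives
\[
2=\pi_*^{-1}D\cdot\pi^*F\geq\eta\mult_EF.
\]
So $s\geq\eta^2/2=\delta$.
\end{proof}

\begin{lem}\label{lem dP}
Let $S$ be a smooth del Pezzo surface and $(S,B)$ an $\epsilon$-lc pair with $B\equiv-K_S$. Then $(S,(1+\epsilon^3/576)B)$ is klt.
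\end{lem}

\begin{proof}
Let $s$ be maximal such that $(S,\Delta)$ is $\eta$-lc, where $\Delta=(1+s)B$. We may assume $s\leq1$. Choose $E$ with $a(E,S,\Delta)=\eta$. As before, $s\mult_EB\geq\eta$. It therefore suffices to prove $\mult_E\Delta\leq72/\eta^2$. This is clear if $E$ lies on $S$.

Otherwise take $\pi\colon Y\to S$ as in Lemma \ref{lem last}, with $\Gamma=0$, and write $K_Y+\Delta_Y=\pi^*(K_S+\Delta)$. Then $\Delta_Y\geq0$. Indeed, a first negative coefficient would come from blowing up a point where an effective boundary has multiplicity less than one. The pair is terminal at such a point \cite[Theorem 4.5]{KM}, so that point is not a center of $E$.

Write $\widetilde\Delta=\pi_*^{-1}\Delta=\sum d_iC_i$ and $e_i=-\pi^*K_S\cdot C_i\geq1$. Then $d_i\leq1-\eta$ and $\sum d_ie_i=(1+s)K_S^2\leq18$. By adjunction,
\[
-2\leq(K_Y+C_i)\cdot C_i\leq(K_Y+\Delta_Y)\cdot C_i+(1-d_i)C_i^2=se_i+(1-d_i)C_i^2.
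\]
So $C_i^2\geq-3e_i/\eta$, and $\widetilde\Delta^2\geq\sum d_i^2C_i^2\geq-54/\eta$. Now Lemma \ref{lem last} gives
\begin{equation}\label{eq key}
\eta\mult_E\Delta\leq(\pi^*\Delta-\widetilde\Delta)\cdot\widetilde\Delta=\Delta^2-\widetilde\Delta^2\leq36+\frac{54}{\eta}\leq\frac{72}{\eta},
\end{equation}
as required.
\end{proof}

\subsubsection{A linear system on the base}\label{sec base}
In the next two lemmas, $f\colon X\to Z$ is as in Proposition \ref{prop MFS} and $\dim Z=2$. The surface $Z$ is rational, and it is $\bQ$-factorial \cite[Corollary 3.18]{KM}.

\begin{lem}\label{lem sing}
The pair $(Z,B_Z)$ is $\delta$-lc, and $-(K_Z+B_Z)$ is nef.
\end{lem}

\begin{proof}
Use the notation of Theorem \ref{thm cbf}, with $\sigma\colon Z'\to Z$ a sufficiently high log resolution of $(Z,B_Z)$. On surfaces the push-forward of a nef divisor is nef, which proves the second assertion. The negativity lemma gives $\sigma^*(K_Z+B_Z)\leq K_{Z'}+B_{Z'}$. So it suffices to show that $t_P\geq\delta$ for each $P\subset Z'$.

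Let $T\subset Z'$ be a general very ample curve and $V=g^{-1}(T)$. Then $(V,B_W|_V)$ is a log smooth $\epsilon$-lc sub-pair with $K_V+B_W|_V\sim_\bQ0$ over $T$. Its horizontal part is effective, because a $\mu$-exceptional divisor cannot dominate the surface $Z$. The general fiber of $V\to T$ is $\bP^1$. Contracting $(-1)$-curves in fibers, we reach a crepant sub-pair on a $\bP^1$-bundle, to which Lemma \ref{lem ruled} applies.

Let $D$ be a component of $g^*P$ dominating $P$. By transversality, a component of $D\cap V$ has log discrepancy $a(D,X,B)$ and occurs in its fiber with multiplicity $\mult_Dg^*P$. Hence $a(D,X,B)\geq\delta\mult_Dg^*P$.
\end{proof}

\begin{lem}\label{lem base}
There is an integral Weil divisor $H$ on $Z$ such that $|H|$ has no fixed component, $|H|$ defines a birational map, and $H^2\leq q^2$, where $q=500/\epsilon^2$.
\end{lem}

\begin{proof}
On the minimal resolution of the klt surface $Z$, contract the exceptional $(-2)$-curves. This gives $\pi\colon Z_1\to Z$, where $Z_1$ is Du Val and $K_{Z_1}\cdot E\geq1$ for every $\pi$-exceptional curve $E$. Write $K_{Z_1}+\Theta=\pi^*K_Z$. Each such $E$ has coefficient $\theta\geq1/3$ in $\Theta$. Indeed, on the minimal resolution it has self-intersection $-e\leq-3$ and the crepant boundary is effective, so $0\geq e-2-\theta e$.

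Run a $K$-MMP $\nu\colon Z_1\to Z_2$. The surface $Z_2$ is Du Val, and it is either del Pezzo or a Mori fibration over $\bP^1$. Let $\Phi$ be zero in the first case and a general fiber in the second. Write $K=K_{Z_2}$. Then $K^2\leq9$ and $-K\cdot\Phi\leq2$.

By Lemma \ref{lem sing}, the divisor $\Gamma=\nu_*(\Theta+\pi^*B_Z)$ has coefficients in $[0,1-\delta]$, and $-(K+\Gamma)$ is nef. If a curve $C\subset Z_2$ has coefficient $b\geq0$ in $\Gamma$, then
\[
(1-b)K\cdot C=(K+bC)\cdot C-b(K+C)\cdot C\leq2b.
\]
Thus $K\cdot C\leq2/\delta$, and $-K+(2/\delta)\Phi$ is nef. So the Cartier divisor $A=-K+m\Phi$ is ample for $m=17/\epsilon^2>2/\delta$. Put
\[
H_1=\nu^*(K+4A)=\nu^*(3A+m\Phi).
\]
This divisor is nef. By Theorem \ref{thm Rei} on the minimal resolution of $Z_2$, the system $|H_1|$ defines a birational map. Moreover,
\[
H_1^2\leq81+48m\leq2q,\qquad-K_{Z_1}\cdot H_1\leq27+8m\leq q/3.
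\]

It remains to push $H_1$ down to $Z$. Since $-K_Z$ is pseudo-effective by Lemma \ref{lem sing}, we have $\Theta\cdot H_1\leq-K_{Z_1}\cdot H_1\leq q/3$. So $H_1\cdot E\leq q$ for every $\pi$-exceptional curve $E$, and $qK_{Z_1}-H_1$ is $\pi$-nef. Write $\pi^*\pi_*H_1=H_1+R$. Over $Z$ we have $qK_{Z_1}-H_1\equiv R-q\Theta$, so $R\leq q\Theta$ by the negativity lemma. Therefore
\[
(\pi_*H_1)^2=H_1^2+R\cdot H_1\leq2q+q^2/3\leq q^2.
\]
Let $H$ be the moving part of $|\pi_*H_1|$. Both $H$ and $\pi_*H_1$ are nef, so $H^2\leq(\pi_*H_1)^2$.
\end{proof}

\subsubsection{Setting and a vanishing lemma}\label{setting}
Let $f\colon X\to Z$ and $B$ be as in Proposition \ref{prop MFS}, with $r=\dim Z\in\{1,2\}$. The singularities of $X$ are isolated. So a general fiber $F$ is a smooth del Pezzo surface or $\bP^1$, and $(F,B|_F)$ is $\epsilon$-klt. In both cases $-3K_F$ is very ample, of degree at most $81$.
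\begin{itemize}
\item If $r=1$, let $H$ be a point of $Z=\bP^1$, and put $c=1$, $\lambda=\epsilon^3/576$.
\item If $r=2$, let $H$ be as in Lemma \ref{lem base}, and put $c=q^2$, $\lambda=\epsilon$.
\end{itemize}
Then $H^r\leq c$ and $(F,(1+\lambda)B|_F)$ is klt. The latter follows from Lemma \ref{lem dP} if $r=1$, and from $(1+\epsilon)(1-\epsilon)<1$ if $r=2$.

Let $\phi\colon Z\dashrightarrow Z_0$ be the birational map defined by $|H|$. Fix a smooth dense open set $U\subset Z$ over which $f$ is smooth and on which $\phi$ is an open immersion. We identify $U$ with $\phi(U)$ and put $X_U=f^{-1}(U)$. Take $H$ general in $|H|$, and let $H_0$ be the corresponding hyperplane section of $Z_0$. For any resolution $\mu\colon W\to X$ such that $g\colon W\to Z_0$ is a morphism, put
\[
G=\mu_*g^*H_0.
\]
This effective integral divisor does not depend on $W$. It satisfies $G\leq f^*H$, with equality over $U$.

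\begin{lem}\label{lem gen}
Let $N$ be an integral divisor and $\Delta$ an effective $\bQ$-divisor on $X$. Suppose that
\[
N\sim_\bQ K_X+\Delta+tG\qquad\text{with } t>2.
\]
Then the sheaf $f_*\bigl(\OO_{X_U}(N)\otimes\JJ(\Delta|_{X_U})\bigr)$ on $U$ is generated by sections that extend to elements of $H^0(X,N)$.
\end{lem}

\begin{proof}
Take $W$ as above to be a log resolution of $(X,\Delta)$. The divisor $\mu^*G-g^*H_0$ is $\mu$-exceptional and is zero over $U$. Put
\[
M=\mu^*(N-K_X-\Delta)-t(\mu^*G-g^*H_0)\sim_\bQ tg^*H_0
\]
and $\mathcal E=g_*\OO_W(K_W+\lceil M\rceil)$. The fractional part of $M$ has snc support. Theorem \ref{thm Kol} gives $H^i(Z_0,\mathcal E(-iH_0))=0$ for $i=1,2$. So $\mathcal E$ is globally generated, by Castelnuovo--Mumford regularity.

The sheaf in the statement is $\mathcal E|_U$, by the definition of the multiplier ideal. Finally $\mu_*(K_W+\lceil M\rceil)=N-\lfloor\Delta\rfloor\leq N$, so $H^0(Z_0,\mathcal E)\subset H^0(X,N)$.
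\end{proof}

Put $L_k=-3K_X+kG$. Let $n=10/\lambda$, which is an integer, and let $L=L_n$.

\subsubsection{Boundedness of birationality}

\begin{lem}\label{lem bir}
The system $|L|$ defines a birational map, and it is free over a dense open subset of $Z$.
\end{lem}

\begin{proof}
Call an integer $k$ \emph{good} if $H^0(X,L_k)\to H^0(F,-3K_F)$ is surjective for a general fiber $F$. Every large $k$ is good. To see this, choose $W$ isomorphic to $X$ over $U$ and apply Serre's global generation theorem to $g_*\OO_W(-3K_W)$.

Suppose that $k>9/\lambda$ is good. Then $|L_k|$ is free over a dense open subset of $Z$. Take a general $D\in|L_k|$ and put
\[
\Delta=(1+\lambda)B+\Bigl(1-\frac\lambda3\Bigr)D.
\]
By the choice of $\lambda$ and Bertini's theorem, $(X,\Delta)$ is klt over a dense open subset of $U$. So $\JJ(\Delta)$ is trivial there. Since $B\sim_\bQ-K_X$,
\[
L_{k-1}\sim_\bQ K_X+\Delta+\Bigl(\frac{\lambda k}3-1\Bigr)G,\qquad\frac{\lambda k}3-1>2.
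\]
By Lemma \ref{lem gen} and generic base change, $k-1$ is good.

By descending induction, $9/\lambda$ is good. Now $L=L_{9/\lambda}+\lambda^{-1}G$, and both summands are free over a dense open subset of $Z$. The first embeds the general fiber, and the second recovers $f$ over $U$. The lemma follows.
\end{proof}

\subsubsection{Boundedness of the volume}

\begin{lem}\label{lem vol}
We have $\Vol(X,L)\leq243\,(100nc)^r$.
\end{lem}

\begin{proof}
Fix $z\in U$, and put $F=f^{-1}(z)$ and $s=100nc$. We first show that $\mult_FD<s$ for every effective $\bQ$-divisor $D\sim_\bQ L$.

On a general fiber $F'$, the divisor $D|_{F'}$ has degree at most $81$ with respect to the very ample divisor $-3K_{F'}$. So $\mult_xD\leq81$ for all $x\in F'$, and $(X,\frac1{82}D)$ is klt near $F'$ \cite[9.5.13]{Laz}. Take a general $D'\in|L|$ and put
\[
\Delta=\frac1{82}D+\Bigl(\frac13-\frac1{82}\Bigr)D'.
\]
By Lemma \ref{lem bir}, $\JJ(\Delta)$ is trivial over a dense open subset of $U$. Also
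\[
nG\sim_\bQ K_X+\Delta+\frac{2n}3G.
\]
So Lemma \ref{lem gen} gives a divisor $G'\in|nG|$ whose local equations on $X_U$ lie in $\JJ(\Delta)$. As $F$ is smooth of codimension $r$, this implies
\[
\mult_FG'>\mult_F\Delta-r\geq\frac1{82}\mult_FD-2.
\]

On the other hand, $G\leq f^*H$ with equality over $U$, so $G'$ agrees over $U$ with $f^*H'$ for some $H'\in|nH|$. Hence
\[
\mult_FG'=\mult_zH'\leq H'\cdot H^{r-1}\leq nc.
\]
For $r=2$, the first inequality comes from intersecting $H'$ with a general member of $|H|$ through $z$. Such a member shares no component with $H'$, since $\phi$ contracts no curve to $\phi(z)$. We conclude that $\mult_FD<82(nc+2)\leq s$, because $nc\geq10$.

Thus no nonzero section of $lL$ vanishes to order $ls$ along $F$. Filter $H^0(X,lL)$ by the order of vanishing along $F$. The conormal bundle of $F$ is trivial of rank $r$, so
\[
h^0(X,lL)\leq\binom{ls+r-1}{r}h^0(F,-3lK_F).
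\]
Letting $l\to\infty$, we get $\Vol(X,L)\leq\binom3rs^r(-3K_F)^{3-r}\leq243\,s^r$.
\end{proof}

The number $100nc$ equals $576000\,\epsilon^{-3}$ if $r=1$, and $2.5\cdot10^8\epsilon^{-5}$ if $r=2$. So Lemmas \ref{lem bir} and \ref{lem vol} prove Theorem \ref{thm fib}.

\subsection{Proof of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Pass to the model $f\colon X\to Z$ of Proposition \ref{prop MFS}. If $Z$ is a point, then by Theorem \ref{thm Kaw} the variety $X$ has a very ample divisor whose volume is bounded by an absolute constant. Otherwise Theorem \ref{thm fib} applies. In both cases Section \ref{sec bdd} gives the required hypersurface, and hypersurfaces of bounded degree form a bounded family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue as in \cite[Section 3.4]{CDHJS}. By Theorem \ref{main2}, it is enough to bound the log discrepancies of klt Calabi--Yau $3$-folds away from zero. Suppose instead that there are such $3$-folds $X_i$ and divisors $E_i$ over them with $a_i=a(E_i,X_i,0)<1$ strictly decreasing. Extracting $E_i$ by \cite[Corollary 1.4.3]{BCHM} gives klt pairs $(Y_i,(1-a_i)E_i)$ with $K_{Y_i}+(1-a_i)E_i\equiv0$.

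The Global ACC \cite[Theorem 1.5]{HMX} states that, for projective lc pairs $(Y,\Delta)$ of fixed dimension with $K_Y+\Delta\equiv0$ and coefficients in a fixed DCC set, only finitely many coefficients occur. The set $\{1-a_i\}$ is infinite and satisfies the DCC, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem{Amb} F. Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem{Bie} P. Bie, \emph{Sharp volume bounds in Picard rank one and polynomial bounds for log Calabi--Yau surfaces}, arXiv:2609.23763.

\bibitem{BDY} P. Bie, P. Du, and Z. Yu, \emph{Sharp polynomial upper bounds for anticanonical volumes}, arXiv:2610.10537.

\bibitem{Bir16} C. Birkar, \emph{Singularities on the base of a Fano type fibration}, J. Reine Angew. Math. \textbf{715} (2016), 125--142.

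\bibitem{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem{Bir23} C. Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem{Bir24} C. Birkar, \emph{Boundedness of Fano type fibrations}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024), 787--840.

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BDCS} C. Birkar, G. Di Cerbo, and R. Svaldi, \emph{Boundedness of elliptic Calabi--Yau varieties with a rational section}, arXiv:2010.09769.

\bibitem{Che} B. Chen, \emph{Optimal bound for singularities on Fano type fibrations of relative dimension one}, arXiv:2210.08469.

\bibitem{CDHJS} W. Chen, G. Di Cerbo, J. Han, C. Jiang, and R. Svaldi, \emph{Birational boundedness of rationally connected Calabi--Yau 3-folds}, arXiv:1804.09127.

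\bibitem{DM} Y. Dutta and T. Murayama, \emph{Effective generation and twisted weak positivity of direct images}, arXiv:1712.08723.

\bibitem{HMX} C. D. Hacon, J. McKernan, and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem{HJL} J. Han, C. Jiang, and Y. Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, arXiv:2104.15072.

\bibitem{Jia21} C. Jiang, \emph{Boundedness of anti-canonical volumes of singular log Fano threefolds}, arXiv:1411.6728.

\bibitem{Jia18} C. Jiang, \emph{On birational boundedness of Fano fibrations}, arXiv:1509.08722.

\bibitem{JZ} C. Jiang and Y. Zou, \emph{An effective upper bound for anti-canonical volumes of singular Fano threefolds}, arXiv:2304.06347.

\bibitem{Kaw92} Y. Kawamata, \emph{Boundedness of $\bQ$-Fano threefolds}, Contemp. Math. \textbf{131}, Part 3 (1992), 439--445.

\bibitem{Kaw98} Y. Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998), 893--899.

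\bibitem{Kol} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{McK} J. McKernan, \emph{Boundedness of log terminal Fano pairs of bounded index}, arXiv:math/0205214.

\bibitem{PS} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem{Rei} I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. \textbf{127} (1988), 309--316.

\end{thebibliography}

\end{document}
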